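# How Sufficient Is Sufficient Forecasting? The Minimax Regret of Nonlinear Forecasts Using Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of Fan, Xue and Yao (2017), in which a target depends on $L$ indices of $K$ latent factors that are measured through $p$ predictors. We ask how closely a forecast trained on $T$ observations can approach the best forecast based on the predictors. For Gaussian idiosyncratic errors with unknown covariance, we determine the minimax regret up to logarithmic factors. The result covers strong and weak factors, $p\gg T$, every Hölder smoothness of the link, and arbitrary sub-Gaussian factor distributions. No linearity or coverage condition is imposed. With pervasive factors, the rate can have five regimes and two peaks as $p$ grows. We also find the optimal regret of forecasts that use fewer than $K$ linear indices, and thereby identify when such forecasts are rate optimal. In the other regimes, optimality is restored by a direct fit or by an empirical Bayes correction of the index regression.

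## 1 Introduction

Factor models turn a large panel into a few regressors for forecasting (Stock and Watson, 2002). Fan, Xue and Yao (2017) carried this idea to nonlinear targets. Their *sufficient forecasting* extracts factors by principal components, reduces them to a few linear indices by sliced inverse regression (Li, 1991), and fits a nonparametric link to the indices. They estimated the index directions at the rate $p^{-1/2}+T^{-1/2}$.

Luo et al. (2022) and Yu, Yao and Xue (2022) developed the method further, allowing higher inverse moments and a growing number of factors, and analyzing the fitted link. Fan and Gu (2024) gave a minimax theory for nonlinear factor regression, and Bing et al. (2021) studied the linear case. Fan and Gu compare a forecast with an oracle who observes the factors. That loss contains a term of order $1/p$ which no forecaster can avoid in general, even with the model completely known.

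This leaves the sufficiency question unanswered. The indices are sufficient when the factors are observed, but the forecaster sees only the panel. An error of order $1/p$ may be unavoidable, or it may be caused by the reduction to indices. To separate the two, one must compare with the *Bayes forecast* $E(y_{t+1}\mid x_t)$. This benchmark is studied for Gaussian latent features in arXiv:2612.42617. We know of no minimax rate for it when both the link and the factor distribution are nonparametric.

This paper makes two contributions. First, we determine that rate (Theorem 3.1). For pervasive factors, a link of smoothness $s>1$, and $K\ge\max(4,L+2)$, it passes through
$$
\frac{p^{K/2}}{T},\qquad p^{-s},\qquad \frac{p^{K/2-1}}{T},\qquad \frac1p,\qquad T^{-2s/(2s+L)}
$$
as $p$ increases. Factors that do not enter the link therefore affect the optimal rate. Second, we show that the best regret attainable with $L$ linear indices in this setting is $T^{-2s/(2s+L)}+1/p$ (Theorem 3.2). The architecture of sufficient forecasting is thus rate optimal exactly when $p$ is at least about $T^{2/K}$. If the error distribution is also left unrestricted, it is optimal over a much wider range (Theorem 3.3).

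Several ingredients are known. The correction rests on Tweedie's formula (Robbins, 1956; Efron, 2011), and its leading terms form the small-error expansion of Chesher (1991). Nearly parametric estimation of posterior quantities appears in Jiang and Zhang (2009), Saha and Guntuboyina (2020), and Kang, Polyanskiy and Teh (2026). Ghosh et al. (2025) use the holomorphic extension of a posterior mean. High-frequency perturbations are classical in deconvolution (Fan, 1991). Here we let such a perturbation of the factor density interfere with an oscillating link. Their product changes the Bayes forecast, although neither is visible alone.

Section 2 describes the model and the procedure. Section 3 states the results, and Section 4 discusses them. All proofs are in the Appendix.

## 2 Corrected sufficient forecasting

### 2.1 Factor models and the Bayes forecast

We observe $(x_t,y_{t+1})$, $t=1,\dots,T$, from
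$$
y_{t+1}=h(\Phi'f_t,\epsilon_{t+1}),\qquad x_t=Bf_t+u_t. \tag{2.1}
$$
Here $x_t\in\mathbb R^p$, $f_t\in\mathbb R^K$, and $\Phi$ is $K\times L$ with orthonormal columns. Write $g(v)=Eh(v,\epsilon_{t+1})$ and $\Sigma_u=\operatorname{cov}(u_t)$. The link, $\Phi$, $B$, $\Sigma_u$ and the law of $f_t$ are unknown. The eigenvalues of $B'B$ are of order $\lambda$, so that $\lambda=p$ corresponds to pervasive factors. The function $g$ has Hölder smoothness $s$. Section 3.1 gives the precise assumptions.

Let $(x,f,y)$ be a copy of $(x_t,f_t,y_{t+1})$ independent of the data, and put $m(x)=E(y\mid x)$. The *regret* of a forecast $\widehat m$ is
$$
\mathcal R(\widehat m)=E\{y-\widehat m(x)\}^2-E\{y-m(x)\}^2=E\{\widehat m(x)-m(x)\}^2 .
$$

We call $w\in\mathbb R^K$ a *reduced predictor* if
$$
w=a+z,\qquad a=\Gamma f,\qquad z\sim N(0,I_K)\ \text{independent of }(f,y), \tag{2.2}
$$
and all singular values of $\Gamma$ are of order $\sqrt\lambda$. Then $\Phi'f=\Psi'a$ with $\Psi'=\Phi'\Gamma^{-1}$. Let $q$ be the density of $w$, and define
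$$
m_0(w)=E(y\mid w),\qquad \mu_\alpha(w)=E\{(a-w)^\alpha\mid w\},\quad \alpha\in\mathbb N_0^K .
$$

**Proposition 2.1.** *Suppose that Assumptions 3.1–3.3 hold.*

*(a) Let $W=\Sigma_u^{-1}B(B'\Sigma_u^{-1}B)^{-1/2}$. Then $W'x$ is a reduced predictor and $m(x)=m_0(W'x)$.*

*(b) For any reduced predictor, $\mu_\alpha=(D_\alpha q)/q$, where $D_\alpha$ is a known differential operator of order $|\alpha|$ with constant coefficients.*

*(c) Let $s>0$ and $k=\lceil s\rceil-1$. There are functions $g_\alpha$ on $\mathbb R^L$, with $(s-|\alpha|)$-Hölder norm at most $C\lambda^{-|\alpha|/2}$, such that*
$$
E\Big\{m_0(w)-\sum_{|\alpha|\le k}g_\alpha(\Psi'w)\mu_\alpha(w)\Big\}^2\le C\lambda^{-s}. \tag{2.3}
$$

For $1<s\le2$, the sum in (2.3) equals $g(\Psi'w)+\nabla g(\Psi'w)'\Psi'\nabla\log q(w)$. The second term depends on all $K$ coordinates. It does so only through $q$, which can be estimated without the target.

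### 2.2 The forecasting procedure

Put $\ell=\log T$ and $b_T=T^{-1/(2s+L)}$, and let $C_0$ be a large constant. We use two linear spaces, whose members vanish off the indicated cubes.

- $\mathcal S$ consists of piecewise polynomials of degree at most $k$, on cubes of side $b_T$ covering $[-\ell,\ell]^L$.
- $\mathcal Q$ consists of piecewise polynomials of degree at most $\lceil\ell\rceil$ in each variable, on cubes of side $1/(C_0\ell)$ covering $[-\ell\sqrt\lambda,\ell\sqrt\lambda]^K$.

Let $\{P_j\}$ be an orthonormal basis of $\mathcal Q$ in $L^2(\mathbb R^K)$. Given $w_1,\dots,w_n$, define
$$
\widehat q=\sum_j\Big\{\frac1n\sum_{i=1}^nP_j(w_i)\Big\}P_j,\qquad \widehat\mu_\alpha=\frac{D_\alpha\widehat q}{\widehat q}\quad(1\le|\alpha|\le k),\qquad\widehat\mu_0=1. \tag{2.4}
$$
Derivatives are taken within cubes. The ratio is truncated to $[-\ell^k,\ell^k]$ and is set to zero where $\widehat q\le0$.

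Let $\mathcal W$ and $\mathcal N$ be minimal $T^{-C_0}$-nets of the spectral norm balls of radius $C_0$ in $\mathbb R^{p\times K}$ and $\mathbb R^{K\times L}$. Every fit below is a least squares fit truncated to $[-M,M]$, where $M$ is the constant in Section 3.1.

**Algorithm 1** (Corrected sufficient forecasting)

- **Step 1.** Keep every $\lceil C_0\ell\rceil$-th observation. Split these into five parts $\mathcal D_1,\dots,\mathcal D_5$, each of size $n\asymp T/\ell$.
- **Step 2 (index family).** Let $\widehat V$ contain the $K$ leading eigenvectors of $\sum_{\mathcal D_1}x_tx_t'$. For each $\widetilde\Psi\in\mathcal N$, fit $\gamma(\widetilde\Psi'\widehat V'x)$, $\gamma\in\mathcal S$, on $\mathcal D_3$.
- **Step 3 (direct family).** For each $\widetilde W\in\mathcal W$, fit $\gamma(\widetilde W'x)$, $\gamma\in\mathcal Q$, on $\mathcal D_3$.
- **Step 4 (corrected family).** For each $\widetilde W\in\mathcal W$, put $w=\widetilde W'x$ and compute (2.4) on $\mathcal D_2$. For each $\widetilde\Psi\in\mathcal N$, fit $\sum_{|\alpha|\le k}\gamma_\alpha(\widetilde\Psi'w)\widehat\mu_\alpha(w)$, $\gamma_\alpha\in\mathcal S$, on $\mathcal D_3$.
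- **Step 5.** In each family, select the member with the smallest squared error on $\mathcal D_4$. Select among the three winners on $\mathcal D_5$.

When $s=0$, only the direct family is used.

### 2.3 Choices of tuning parameters

The procedure takes $K,L,s,M$ and the order $\lambda$ as given. The constant $C_0$ depends only on $K,L,s,M$. Selection has two levels so that the cost of searching $\mathcal W$ is not charged to the index family. That search takes time exponential in $p$. Proposition 3.1 removes it when $\Sigma_u$ is known.

## 3 Asymptotic properties

We fix $K\ge L\ge1$, $s\ge0$, and a sufficiently large constant $M$. The constants $c,C$ depend only on these quantities, and $T$ exceeds such a constant throughout. We write $A\lesssim A'$ for $A\le CA'$, and $A\lessapprox A'$ for $A\le C\ell^CA'$. The two-sided versions are $\asymp$ and $\approx$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm.

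### 3.1 Assumptions

**Assumption 3.1 (Factors and loadings).** We have $1\le\lambda\le T^M$ and $K\le p\le T^M$. The eigenvalues of $B'B/\lambda$ and of $E(f_tf_t')$ lie in $[1/M,M]$, and $E\exp(\|f_t\|^2/M)\le2$.

**Assumption 3.2 (Link).** We have $E\{\exp(|y_{t+1}|/M)\mid f_t\}\le2$ and $|g|\le M$. If $s>0$, the derivatives of $g$ of order at most $k=\lceil s\rceil-1$ are bounded by $M$, and those of order $k$ are $(s-k)$-Hölder with constant $M$. If $s=0$, then $g$ is merely measurable.

**Assumption 3.3 (Errors and dependence).** The process $(f_t,u_t,\epsilon_{t+1})$ is strictly stationary, with $\beta$-mixing coefficients $\beta(j)\le T^Me^{-j/M}$. At each date its three components are independent. Moreover, $u_t\sim N(0,\Sigma_u)$, and the eigenvalues of $\Sigma_u$ lie in $[1/M,M]$.

Let $\mathcal P$ be the class of models satisfying these assumptions. The factors need not have a density. The errors may be correlated across series and over time.

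### 3.2 Rate of convergence

Define
$$
r_T=T^{-2s/(2s+L)},\qquad \bar s=\min(s,1),\qquad \nu=\frac1\lambda+\frac p{\lambda^2T},
$$
$$
\rho_1=\min\Big\{\frac{\lambda^{K/2}}T,\ \ r_T+\lambda^{-s}+\frac1\lambda\min\Big(1,\frac{\lambda^{K/2}}T\Big)\Big\},\qquad
\rho_2=\min\Big\{1,\ \frac pT,\ \nu^{\bar s}\Big\}.
$$

**Theorem 3.1.** *With the infimum taken over all forecasts,*
$$
\inf_{\widehat m}\ \sup_{\mathcal P}\ \mathcal R(\widehat m)\ \approx\ \rho_1+\rho_2 .
$$
*Algorithm 1 attains this rate. The lower bound holds even for independent observations and for factors such that $E(f\mid\Phi'f)$ is linear. The lower bound $\rho_1$ also holds when $B$ and $\Phi$ are known and $\Sigma_u=I_p$.*

**Remark 3.1.** The panel locates the factors to within $\lambda^{-1/2}$, so it distinguishes about $\lambda^{K/2}$ cells of factor space. Fitting each cell separately costs $\lambda^{K/2}/T$. The alternative is to use (2.3). This costs $r_T$, the rate of Stone (1982), for the link. It also costs $\lambda^{-s}$ for the remainder and $\lambda^{K/2-1}/T$ for the correction. The term $\rho_2$ is the price of the unknown $B$ and $\Sigma_u$. For $s=0$, the rate is $\min\{1,(\lambda^{K/2}+p)/T\}$ for every $L$.

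A known $\Sigma_u$ can be reduced to the identity by whitening. In that case the search over $\mathcal W$ is unnecessary.

**Proposition 3.1.** *If $\Sigma_u=I_p$, then Algorithm 1 with $\mathcal W$ replaced by $\{\widehat V\}$ has regret $\lessapprox\rho_1+\rho_2$. It uses a number of arithmetic operations polynomial in $T$.*

**Corollary 3.1.** *Let $\lambda=p$, $s>1$ and $K\ge\max(4,L+2)$. Up to logarithmic factors, the minimax regret is as follows, whether or not $\Sigma_u$ is known to be $I_p$.*

| Number of predictors | Minimax regret | As $p$ grows |
|---|---|---|
| $p\le T^{2/(2s+K)}$ | $p^{K/2}/T$ | rises |
| $T^{2/(2s+K)}\le p\le T^{2/(2s+K-2)}$ | $p^{-s}$ | falls |
| $T^{2/(2s+K-2)}\le p\le T^{2/K}$ | $p^{K/2-1}/T$ | rises |
| $T^{2/K}\le p\le T^{2s/(2s+L)}$ | $1/p$ | falls |
| $p\ge T^{2s/(2s+L)}$ | $T^{-2s/(2s+L)}$ | is constant |

Indeed, here $\rho_2\asymp\min(p/T,1/p)\lesssim\rho_1$, and the table lists the dominant term of $\rho_1$.

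### 3.3 Forecasting with linear indices

Let $\mathcal I_d$ be the class of forecasts $\widehat\gamma(\widehat\Theta'x)$, where the $p\times d$ matrix $\widehat\Theta$ and the function $\widehat\gamma$ depend arbitrarily on the training data. Sufficient forecasting with $L$ indices belongs to $\mathcal I_L$, however its loadings, directions and link are estimated.

**Theorem 3.2.** *If $L\le d<K$, then*
$$
\inf_{\widehat m\in\mathcal I_d}\ \sup_{\mathcal P}\ \mathcal R(\widehat m)\approx\min\{1,\ r_T+\nu^{\bar s}\}.
$$
*Moreover, $\mathcal P$ contains a model, with a single-index link and with $E(f\mid\Phi'f)$ linear, in which every member of $\mathcal I_{K-1}$ has regret at least $c\lambda^{-\bar s}$.*

In the setting of Corollary 3.1 with $p\asymp T^\theta$, index forecasts attain the optimal exponent if and only if $\theta\ge2/K$. For example, let $K=7$, $L=2$, $s=2$ and $p\asymp T^{2/9}$. The minimax regret is then $T^{-4/9}$, whereas the best index forecast has regret $T^{-2/9}$.

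This improvement requires some knowledge of the error distribution. Let $\mathcal P^+\supset\mathcal P$ be obtained by replacing normality in Assumption 3.3 with $E\exp(v'u_t)\le\exp(M\|v\|^2/2)$ for all $v$.

**Theorem 3.3.** *If $K+3\lceil\log_2T\rceil\le p\le\lambda T/\ell^2$, then*
$$
\inf_{\widehat m}\ \sup_{\mathcal P^+}\ \mathcal R(\widehat m)\approx r_T+\lambda^{-\bar s},
$$
*and a forecast in $\mathcal I_L$ attains this rate.*

## 4 Discussion

Linear indices that are sufficient for observed factors need not be sufficient for a noisy panel. The remaining factors carry information about the measurement error in the indices. Theorems 3.1 and 3.2 show when that information can be learned and how much it is worth. Theorem 3.3 shows that it cannot improve the worst-case rate once the error distribution is unrestricted.

The two peaks concern the regret. Total forecast error also includes the Bayes risk, which does not depend on the method. Our benchmark conditions on the current predictors only. We have not determined the exact logarithmic factors, nor whether the optimal rate is attainable in polynomial time when $\Sigma_u$ is unknown.

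## 5 Appendix

We begin with three standard tools.

**Lemma 5.1** (Györfi et al., 2002, Theorem 11.3). *Consider $n$ i.i.d. observations with regression function $m_0$, where $|m_0|\le M$ and the conditional variance is at most $C$. Least squares over a linear space $\mathcal F$, truncated at $\pm M$, satisfies*
$$
E(\widehat m-m_0)^2\lesssim\frac{(1+\log n)\dim\mathcal F}n+\inf_{\gamma\in\mathcal F}E(\gamma-m_0)^2 .
$$

**Lemma 5.2.** *Let $m_1,\dots,m_N$ be fixed forecasts bounded by $M$. The one with the smallest squared error on $n$ i.i.d. observations has regret at most $2\min_j\mathcal R(m_j)+C(\log N)/n$.*

*Proof.* Put $R_j=\mathcal R(m_j)$ and $Z_j=(y-m_j)^2-(y-m)^2=(m_j-m)(m_j+m-2y)$. Assumption 3.2 gives $\log Ee^{-t(Z_j-R_j)}\le Ct^2R_j$ for $0\le t\le c$. For a small constant $t$, the sample means therefore satisfy $Ee^{nt(R_j/2-\bar Z_j)}\le1$. By Jensen's inequality, $E\max_j(R_j/2-\bar Z_j)\le(\log N)/(nt)$. The selected index minimizes $\bar Z_j$, and $E\bar Z_j=R_j$. ∎

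**Lemma 5.3** (Fano's inequality; Tsybakov, 2009, Chapter 2). *There are absolute constants $J_0,c_0>0$ with the following property. Consider at least $e^{J/8}/2$ i.i.d. models, where $J\ge J_0$. Suppose that their one-observation Kullback–Leibler divergences are pairwise at most $c_0J/T$. Suppose also that their laws of $x$ all dominate $cQ$ for one measure $Q$, and that their Bayes forecasts are $\varepsilon$-separated in $L^2(Q)$. Then the minimax regret is $\gtrsim\varepsilon^2$.*

We also use standard norm bounds for sub-Gaussian matrices and the Davis–Kahan theorem (Vershynin, 2018, Chapter 4). Finally, comparing $\lambda$ with $T^{2/(2s+L)}$ shows that
$$
r_T\le\max\{\lambda^{L/2}/T,\ \lambda^{-s}\}. \tag{5.1}
$$

### 5.1 Proof of Proposition 2.1

(a) We have $W'\Sigma_uW=I_K$ and $W'B=(B'\Sigma_u^{-1}B)^{1/2}$, which gives (2.2). The Gaussian likelihood of $f$ depends on $x$ only through $B'\Sigma_u^{-1}x$. Hence $W'x$ is sufficient for $f$.

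(b) Let $\varphi$ be the standard normal density. The ratio $\partial^\alpha\varphi(z)/\varphi(z)$ equals $(-z)^\alpha$ plus terms of lower degree. By induction there is an operator $D_\alpha$ with $D_\alpha\varphi(z)=(-z)^\alpha\varphi(z)$. Apply it to $q(w)=E\varphi(w-a)$.

(c) Put $G(a)=g(\Psi'a)$, and write $\partial^\alpha G(w)/\alpha!=g_\alpha(\Psi'w)$ by the chain rule. Since $\|\Psi\|\lesssim\lambda^{-1/2}$, the functions $g_\alpha$ have the stated norms. The Taylor remainder of $G(a)$ about $w$ is at most $C\lambda^{-s/2}\|z\|^s$. Take its conditional expectation given $w$ and apply Jensen's inequality. ∎

### 5.2 Proof of the upper bound in Theorem 3.1

The observations kept in Step 1 are within total variation distance $T\beta(\lceil C_0\ell\rceil)\le T^{-2}$ of an i.i.d. sample. Regrets are bounded and $\rho_1\ge1/T$, so we may treat them as i.i.d.

First fix a reduced predictor. Call a cube $Q$ in the partition defining $\mathcal Q$ *good* if $q_Q:=\max_{\bar Q}q\ge1/T$. There are $\lessapprox\lambda^{K/2}$ cubes, and $w$ falls outside all of them with probability at most $Ce^{-c\ell^2}$. Therefore
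$$
P(w\text{ lies in no good cube})\lessapprox\lambda^{K/2}/T. \tag{5.2}
$$

**Lemma 5.4.** *On each good cube $Q$ we have $q\ge q_Q/3$. There are polynomials $\tilde q,\tilde m$ of degree at most $\lceil\ell\rceil$ such that, on $Q$,*
$$
|m_0-\tilde m|\lesssim T^{-3},\qquad|\partial^\alpha(q-\tilde q)|\lessapprox q_QT^{-3}\quad\text{for each fixed }\alpha .
$$

*Proof.* Choose $w_0\in\bar Q$ with $q(w_0)=q_Q$. Put $v=a-w_0$, and let $E_0$ denote expectation given $w=w_0$. Bayes' formula gives
$$
E_0e^{\|v\|^2/2}=(2\pi)^{-K/2}/q(w_0)\le T. \tag{5.3}
$$
By Jensen's inequality, $E_0e^{\|v\|^2/(2\ell)}\le e$, and so $E_0e^{\|v\|/\sqrt\ell}\le e^{3/2}$. For $\zeta\in\mathbb C^K$ with $\|\zeta\|\le1/(10\sqrt\ell)$, convexity now yields
$$
E_0|e^{\zeta'v}-1|\le e^{3/2}/10<1/2.
$$
On this complex ball,
$$
q(w_0+\zeta)=q_Qe^{-\zeta'\zeta/2}E_0e^{\zeta'v},\qquad
m_0(w_0+\zeta)=\frac{E_0\{g(\Psi'a)e^{\zeta'v}\}}{E_0e^{\zeta'v}}
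$$
are holomorphic, and are bounded by $2q_Q$ and $3M$. The first is at least $q_Q/3$ for real $\zeta$.

Let $\tilde q,\tilde m$ be their Taylor polynomials of degree $\lceil\ell\rceil$. The ball of radius $2\sqrt K/(C_0\ell)$ has at most $e^{-3}$ times the preceding radius. On it, Cauchy's estimates along complex lines bound the remainders by $Cq_QT^{-3}$ and $CT^{-3}$. A further application of Cauchy's estimates bounds the derivatives on $Q$. ∎

**Lemma 5.5.** *For $1\le|\alpha|\le k$, the estimator (2.4) satisfies $E\{\widehat\mu_\alpha(w)-\mu_\alpha(w)\}^2\lessapprox\lambda^{K/2}/T$.*

*Proof.* On a good cube, $E\widehat q$ is the orthogonal projection of $q$ onto the polynomials. The integrated variance of $\widehat q$ there is at most $(\lceil\ell\rceil+1)^Kq_Q/n$. By Lemma 5.4,
$$
E\|\widehat q-\tilde q\|_{L^2(Q)}^2\lessapprox q_Q/T .
$$
For the polynomials in question, the supremum on $Q$ of any derivative of fixed order is $\lessapprox$ the $L^2(Q)$ norm. This follows from the Legendre expansion and Markov's inequality for polynomials. Hence
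$$
E\sup_Q|\partial^{\alpha'}(\widehat q-q)|^2\lessapprox q_Q/T\qquad(|\alpha'|\le k).
$$

The identity in (5.3) holds at every point, and $q\ge1/(3T)$ on $Q$. Thus $|\mu_\alpha|\le C\ell^{|\alpha|/2}\le\ell^k$ on $Q$. Treating the cases $|\widehat q-q|\le q/2$ and $|\widehat q-q|>q/2$ separately, we get
$$
|\widehat\mu_\alpha-\mu_\alpha|\le4\{|D_\alpha(\widehat q-q)|+\ell^k|\widehat q-q|\}/q .
$$
It follows that $E\int_Q(\widehat\mu_\alpha-\mu_\alpha)^2q\lessapprox1/T$. Sum this over the good cubes. By Jensen's inequality, the remaining region contributes at most $C\ell^{2k}$ times the probability in (5.2), plus $2E(\|z\|^{2k}1\{\|z\|>\ell\})$. ∎

**Lemma 5.6.** *For a reduced predictor, the direct fit satisfies*
$$
E(\widehat m-m_0)^2\lessapprox\lambda^{K/2}/T .
$$
*If $s>0$, then for some $\widetilde\Psi\in\mathcal N$ the corrected fit satisfies*
$$
E(\widehat m-m_0)^2\lessapprox r_T+\lambda^{-s}+\lambda^{K/2-1}/T .
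$$

*Proof.* We have $\dim\mathcal Q\lessapprox\lambda^{K/2}$. Approximate $m_0$ by $\tilde m$ on good cubes and by zero elsewhere. The first claim then follows from Lemma 5.1, Lemma 5.4 and (5.2).

For the second claim, condition on $\mathcal D_2$. The corrected space has dimension $\lessapprox b_T^{-L}=Tr_T$. Choose $\widetilde\Psi$ nearest to $\Psi$. Except with probability $Ce^{-c\ell^2}$, we have $\|\widetilde\Psi'w\|\le\ell$ and $\|(\widetilde\Psi-\Psi)'w\|\le1/T$. Let $\gamma_\alpha\in\mathcal S$ be the piecewise Taylor approximation of $g_\alpha$. On this event,
$$
|\gamma_\alpha(\widetilde\Psi'w)-g_\alpha(\Psi'w)|\lesssim\lambda^{-|\alpha|/2}b_T^{s-|\alpha|}\le b_T^s+\lambda^{-s/2}.
$$
Both functions are bounded, so the exceptional event is negligible. Also $|\widehat\mu_\alpha|\le\ell^k$, and $|g_\alpha|\lesssim\lambda^{-1/2}$ for $\alpha\ne0$. By (2.3) and Lemma 5.5,
$$
E\Big\{m_0-\sum_\alpha\gamma_\alpha(\widetilde\Psi'w)\widehat\mu_\alpha\Big\}^2\lessapprox r_T+\lambda^{-s}+\lambda^{-1}\lambda^{K/2}/T .
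$$
Lemma 5.1 finishes the proof. ∎

**Lemma 5.7.** *If $s>0$, the winner of the index family has regret $\lessapprox r_T+\nu^{\bar s}$. The same holds over $\mathcal P^+$ when $p\le\lambda T/\ell^2$.*

*Proof.* Put $\nu_n=1/\lambda+p/(\lambda^2n)$, so that $\nu_n\lessapprox\nu$. We may assume that $\nu_n$ is below a small constant, since otherwise the claim is trivial.

Write the $p\times n$ data matrix of $\mathcal D_1$ as $X=BF'+U$. With probability at least $1-Ce^{-cn}$, the eigenvalues of $F'F/n$ lie in $[c,C]$, and
$$
\|B'U\|\lesssim\sqrt{\lambda n},\qquad\|U'U-\operatorname{tr}(\Sigma_u)I_n\|\lesssim\sqrt{pn}+n .
$$
The matrix $H=FB'BF'$ then has $K$ nonzero eigenvalues of order $\lambda n$, and
$$
\|X'X-\operatorname{tr}(\Sigma_u)I_n-H\|\lesssim\lambda n\sqrt{\nu_n}.
$$
Over $\mathcal P^+$ we use $\|U\|^2\lesssim p+n$ instead, which gives $\|X'X-H\|\lesssim n\sqrt\lambda+p$. In both cases the perturbation is a small multiple of $\lambda n$.

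Let $O$ contain the $K$ leading eigenvectors of $X'X$, and let $\Lambda$ be the diagonal matrix of their eigenvalues. Weyl's inequality gives $\lambda_{\min}(O'HO)\gtrsim\lambda n$. Hence $\sigma_{\min}(B'BF'O)\gtrsim\lambda\sqrt n$. Since $\lambda$ is large, the same bound holds for $B'XO$. Now $\widehat V=XO\Lambda^{-1/2}$ and $\|\Lambda\|\lesssim\lambda n+p$, so
$$
\sigma_{\min}^2(\widehat V'B)\gtrsim\frac{\lambda^2n}{\lambda n+p}=\frac1{\nu_n}.
$$

Condition on such a $\widehat V$, and put $\Psi'=\Phi'(\widehat V'B)^{-1}$. Then $\|\Psi\|\lesssim\sqrt{\nu_n}$ and $\Psi'\widehat V'x=\Phi'f+\Psi'\widehat V'u$. Approximating as in Lemma 5.6 with $\alpha=0$, we find $\widetilde\Psi\in\mathcal N$ and $\gamma\in\mathcal S$ such that
$$
E\{\gamma(\widetilde\Psi'\widehat V'x)-g(\Phi'f)\}^2\lesssim r_T+\nu_n^{\bar s}.
$$
Let $m_V=E(y\mid\widehat V'x)$. By orthogonality, the left side bounds both $E(\gamma-m_V)^2$ and $E(m_V-m)^2$. Apply Lemma 5.1 with regression function $m_V$, and then Lemma 5.2 with $\log|\mathcal N|\lesssim\ell$. ∎

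We now prove the upper bound. Choose $\widetilde W\in\mathcal W$ within $T^{-C_0}$ of the matrix $W$ in Proposition 2.1. Given $f$, both $\widetilde W'x$ and $W'x$ are Gaussian, and their expected Kullback–Leibler divergence is $\lesssim\lambda T^{-2C_0}$. Thus the joint laws of the training and test copies of $(\widetilde W'x,f,y)$ and of $(W'x,f,y)$ are within $T^{-2}$ in total variation. Moreover,
$$
\mathcal R(\widehat m)=E\{\widehat m-g(\Phi'f)\}^2-E\{m-g(\Phi'f)\}^2. \tag{5.4}
$$
Replacing $W$ by $\widetilde W$ therefore changes the regret of either fit by $O(T^{-2})$.

Since $\log|\mathcal W|\lesssim p\ell$, Lemmas 5.2, 5.6 and 5.7 give
$$
\mathcal R(\widehat m)\lessapprox\min\Big\{1,\ \ \frac{\lambda^{K/2}+p}T,\ \ r_T+\lambda^{-s}+\frac{\lambda^{K/2-1}+p}T,\ \ r_T+\nu^{\bar s}\Big\}. \tag{5.5}
$$
It remains to compare this with $\rho_1+\rho_2$.

- If $\rho_2=1$, use the first entry.
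- If $\rho_2=\nu^{\bar s}$, use the last entry. By (5.1), $r_T\le\rho_1+\lambda^{-s}\le\rho_1+\rho_2$.
- If $\rho_2=p/T$ and $\rho_1=\lambda^{K/2}/T$, use the second entry.
- Otherwise, use the third entry when $\lambda^{K/2}\le T$. When $\lambda^{K/2}>T$, use the last entry, noting that $p\le T$ implies $\nu\le2/\lambda$. ∎

### 5.3 Proof of the lower bound in Theorem 3.1

All models below are i.i.d., and $\Phi$ selects the first $L$ coordinates. We take $|g|\le1/2$ and $y=\operatorname{sign}\{g(\Phi'f)-\epsilon\}$, with $\epsilon$ uniform on $[-1,1]$.

For $0<\sigma\le1$, define the link
$$
g_\sigma(v)=a_0\sin(\Omega v_1),\qquad \Omega=\begin{cases}1,&s\ge1,\\1/\sigma,&s<1,\end{cases}\qquad a_0=c\,\Omega^{-s}.
$$
It satisfies Assumption 3.2, and $a_0\Omega\sigma\asymp\sigma^{\bar s}$. As a function of $v_1$, it also satisfies
$$
\int_{-1/2}^{1/2}\{g_\sigma(t+\Delta)-g_\sigma(t)\}^2dt\gtrsim a_0^2\Omega^2\Delta^2\qquad(0\le\Delta\le2\sigma). \tag{5.6}
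$$

**A periodic submodel.** Take $B=\sqrt\lambda(I_K,0)'$ and $\Sigma_u=I_p$. Let $f$ have density $(1+\xi)\varphi$, where $|\xi|\le1/2$, and where $\xi$ is odd in its first coordinate and even in each of the others. By symmetry, $E(f\mid\Phi'f)$ is linear. Both $g$ and $\xi$ will be $2\pi$-periodic in each coordinate.

Put $\tau^2=1/(1+\lambda)$ and $v=\tau^2\sqrt\lambda\,x_{1:K}$. When $\xi=0$, we have $v\sim N(0,(1-\tau^2)I_K)$ and $f\mid v\sim N(v,\tau^2I_K)$. Let $S$ denote convolution with $N(0,\tau^2I_K)$. It multiplies $e^{i\kappa'v}$ by $e^{-\tau^2\|\kappa\|^2/2}$. Relative to the Gaussian law of $v$, the pair $(v,y)$ has density $\frac12S\{(1+\xi)(1+yg)\}\ge1/8$. The other coordinates of $x$ are independent noise. Hence
$$
m=\frac{S\{g(1+\xi)\}}{1+S\xi}=Sg+\frac{A\xi}{1+S\xi},\qquad A\xi:=S(g\xi)-(Sg)(S\xi). \tag{5.7}
$$

For periodic functions, the $L^2$ norm under any of these laws is comparable to the norm $\|\cdot\|_2$ on the torus. Bounding by the $\chi^2$ divergence, the Kullback–Leibler divergence between $(g,\xi)$ and $(\tilde g,\tilde\xi)$ is
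$$
\lesssim\|S(\xi-\tilde\xi)\|_2^2+\|S\{g(1+\xi)-\tilde g(1+\tilde\xi)\}\|_2^2 . \tag{5.8}
$$

**A packing.** Let $d\in\{L,K\}$, let $N_0$ be a large constant, and let $N$ be an integer with $N_0\le N\le T^C$. Put $J=N^d$. For $\omega\in\{-1,1\}^J$, define
$$
\chi_\kappa(v)=\sin(\kappa_1v_1)\prod_{j=2}^d\cos(\kappa_jv_j),\qquad
\psi_\omega=J^{-1/2}\sum_{\kappa\in\{3N+3,\,3N+6,\dots,6N\}^d}\omega_\kappa\chi_\kappa .
$$
Hoeffding's inequality on a grid of polynomial size shows that $\|\psi_\omega\|_\infty\le C\sqrt\ell$ for at least half of all $\omega$. A Hamming ball of radius $J/4$ contains at most a fraction $e^{-J/8}$ of them. Greedy selection therefore gives at least $e^{J/8}/2$ sign vectors with
$$
\|\psi_\omega\|_\infty\le C\sqrt\ell,\qquad\|\psi_\omega-\psi_{\tilde\omega}\|_2\asymp1\quad(\omega\ne\tilde\omega).
$$
If $N\lesssim\sqrt\lambda$, then also $\|S(\psi_\omega-\psi_{\tilde\omega})\|_2\asymp1$.

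**Step 1: the link.** Take $d=L$, $\xi=0$ and $g=\delta\psi_\omega$, where
$$
N=N_0\big\lceil\min(\sqrt\lambda,T^{1/(2s+L)})\big\rceil,\qquad\delta^2=cJ/(T\ell).
$$
By Bernstein's inequality for trigonometric polynomials, the Hölder norm of $g$ is $\lesssim\delta\sqrt\ell N^s$. This is small when $c$ is small. The divergences are $\lesssim\delta^2$, and the Bayes forecasts are separated by a multiple of $\delta$. Lemma 5.3 gives the lower bound
$$
\ell^{-1}\min(r_T,\lambda^{L/2}/T). \tag{5.9}
$$

**Step 2: interference between link and factor density.** Take $d=K$, $N=N_0\lceil\sqrt\lambda\rceil$ and $\Omega=\lceil\ell\rceil N$. Put
$$
g=a_0\cos(\Omega v_1),\qquad \xi=\delta\psi_\omega\cos(\Omega v_1),\qquad a_0=c\,\Omega^{-s},\qquad\delta^2=\frac c\ell\min\Big(1,\frac J{Ta_0^2}\Big).
$$
Then $g\xi=\frac12a_0\delta\psi_\omega\{1+\cos(2\Omega v_1)\}$.

Every frequency in $g$, in $\xi$ and in $\psi_\omega\cos(2\Omega v_1)$ has first coordinate at least $(\ell-6)N$ in absolute value. Also $\tau N\ge1$, and the absolute Fourier coefficients of $\psi_\omega$ sum to $\sqrt J\le T^C$. With $\eta=e^{-\ell^2/4}$, we obtain uniformly
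$$
S\xi=O(\eta),\qquad S\{g(1+\xi)\}=\tfrac12a_0\delta S\psi_\omega+O(a_0\eta).
$$
Since $\eta=o(\delta)$, the Bayes forecasts are separated by a multiple of $a_0\delta$. By (5.8), the divergences are $\lesssim a_0^2\delta^2+\eta^2$. Lemma 5.3 gives
$$
\ell^{-2s-1}\min(\lambda^{-s},\lambda^{K/2}/T). \tag{5.10}
$$

**Step 3: the correction term.** Keep $d=K$ and $N=N_0\lceil\sqrt\lambda\rceil$. Consider $g=a_0\sin(\Omega v_1)$ with $\Omega\in\{1,N\}$. Since $A\xi$ is a covariance under $N(v,\tau^2I_K)$,
$$
\|A\xi\|_\infty\le a_0\Omega\tau\|\xi\|_\infty. \tag{5.11}
$$
Direct calculation gives
$$
Ae^{i\kappa'v}=\frac{a_0}{2i}e^{-\tau^2(\|\kappa\|^2+\Omega^2)/2}\,e^{i\kappa'v}
\Big\{(e^{-\tau^2\Omega\kappa_1}-1)e^{i\Omega v_1}-(e^{\tau^2\Omega\kappa_1}-1)e^{-i\Omega v_1}\Big\}. \tag{5.12}
$$
When $|\kappa_1|\asymp\|\kappa\|\asymp N$, both Fourier coefficients in (5.12) have modulus of order $a_0\Omega\tau$.

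Now take $\Omega=1$, $a_0=c$, and $\xi=\delta\psi_\omega$ with $\delta^2=(c/\ell)\min(1,J/T)$. The frequencies $\kappa_1$ are multiples of $3$, so the shifted frequencies in (5.12) are all distinct. Hence $\|A(\xi-\tilde\xi)\|_2\gtrsim\tau\delta$. By (5.7),
$$
m-\tilde m=\frac{A(\xi-\tilde\xi)}{1+S\xi}-\frac{(A\tilde\xi)\,S(\xi-\tilde\xi)}{(1+S\xi)(1+S\tilde\xi)}.
$$
By (5.11), the second term has norm $\lesssim\tau\delta^2\sqrt\ell$. If the constant in $\delta$ is small, the separation is therefore $\gtrsim\tau\delta$. The divergences are $\lesssim\delta^2$. Lemma 5.3 gives
$$
\ell^{-1}\lambda^{-1}\min(1,\lambda^{K/2}/T). \tag{5.13}
$$
In view of (5.1), the bounds (5.9), (5.10) and (5.13) together yield $\rho_1$ up to logarithmic factors.

**Step 4: the error covariance.** We prove the lower bound
$$
\min(\lambda^{-\bar s},p/T). \tag{5.14}
$$
If $J:=p-K<J_0$, this is $\lesssim1/T\le\rho_1$ and is already covered. Otherwise, let $f\sim N(0,I_K)$ and $g=g_\tau$. For $\eta\in\mathbb R^p$ supported on the last $J$ coordinates, with $\|\eta\|=\delta\le1/2$, put
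$$
B=\sqrt\lambda(I_K,0)'+\tau\eta e_1',\qquad\Sigma_u=\operatorname{diag}\{(1+\lambda)I_K,I_J\}-BB'.
$$
Then $\|\Sigma_u-I_p\|\le5/8$, so the model lies in $\mathcal P$. The law of $x$ does not depend on $\eta$. Given $x$, the first factor has law $N(v_1+\tau\eta'x,\ \tau^2(1-\delta^2))$. Therefore
$$
m_\eta(x)=a_0e^{-\Omega^2\tau^2(1-\delta^2)/2}\sin\{\Omega(v_1+\tau\eta'x)\}.
$$

For two vectors $\eta,\tilde\eta$, the sum and the difference of the two phases are independent centered Gaussians. Apply the formula for a difference of sines. Since $\Omega\tau\le1$, and $E\cos^2Z\ge1/2$ for every centered Gaussian $Z$, we obtain
$$
E(m_\eta-m_{\tilde\eta})^2\asymp\lambda^{-\bar s}\|\eta-\tilde\eta\|^2.
$$
The divergence is at most a constant times this quantity. Let the nonzero part of $\eta$ be $\delta\omega/\sqrt J$, with $\omega$ in a Hamming packing as above, and take $\delta^2=c\min(1,\lambda^{\bar s}J/T)$. Lemma 5.3 gives (5.14).

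**Step 5: the loadings.** Let $C_1$ be a large constant. If $\min\{\lambda,p/(\lambda T)\}\le C_1$, then (5.14) is already $\gtrsim\rho_2$. Assume the contrary.

Put $d=p-K+1$ and $\sigma^2=\min\{1,d/(\lambda^2T)\}$, so that $\sigma^2\asymp\min(1,\nu)$. Take $g=g_\sigma$, $f\sim N(0,I_K)$ and $\Sigma_u=I_p$. Each of the last $K-1$ factors loads on its own coordinate, with loading $\sqrt\lambda$. The first factor loads on the other $d$ coordinates through a random vector $b\sim N(0,(\lambda/d)I_d)$. The model belongs to $\mathcal P$ except with prior probability $Ce^{-cT}$. This event is negligible, because forecasts may be truncated to $[-1,1]$.

Reveal the training factors. The posterior of $b$ is then $N(\widehat b,\vartheta I_d)$, where
$$
\vartheta=\Big(d/\lambda+\sum_tf_{1t}^2\Big)^{-1}\le\lambda/d\le1,\qquad E\|\widehat b\|^2=\lambda-dE\vartheta\le\lambda^2T/d .
$$
Given that the first test factor equals $t$, the relevant coordinates of $x$ have law $N(t\widehat b,(1+\vartheta t^2)I_d)$. For $t,t+\Delta\in[-1,1]$, the expected divergence between these laws is
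$$
\lesssim(E\|\widehat b\|^2+\lambda^2/d)\Delta^2\lesssim\lambda^2T\Delta^2/d.
$$
With $\Delta=c\sigma$, the two joint laws of the data and $x$ are thus within $1/2$ in total variation. The two-point inequality, integrated over $t$, and (5.6) show that the first term of (5.4) has prior average at least $ca_0^2\Omega^2\sigma^2$.

The second term of (5.4) has prior average at most $a_0^2\Omega^2E(1+\|b\|^2)^{-1}\le Ca_0^2\Omega^2/\lambda$. Since $\lambda\sigma^2\ge C_1/2$, a large $C_1$ makes the difference $\gtrsim a_0^2\Omega^2\sigma^2\asymp\sigma^{2\bar s}\gtrsim\rho_2$. This completes the proof of Theorem 3.1. ∎

### 5.4 Proof of Proposition 3.1

We need only recover the second and third entries of (5.5). They are trivial up to logarithmic factors unless $p+\ell\le cn$. In that case, with probability at least $1-T^{-2}$,
$$
\|n^{-1}XX'-I_p-B(F'F/n)B'\|\lesssim\sqrt{\lambda(p+\ell)/n}.
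$$
The Davis–Kahan theorem gives $\|(I_p-\widehat V\widehat V')B\|^2\lesssim(p+\ell)/n$. Conditionally on $\widehat V$, the vector $w=\widehat V'x$ is therefore a reduced predictor, and Lemma 5.6 applies to it.

Let $x^\perp$ be the component of $x$ orthogonal to $\widehat V$. Its noise is standard Gaussian and independent of $(f,w)$. Pinsker's inequality bounds the loss from discarding it by a conditional mutual information:
$$
E\{m(x)-m_0(w)\}^2\le2M^2I(f;x^\perp\mid w)\le M^2E\|(I_p-\widehat V\widehat V')Bf\|^2\lessapprox p/T .
$$
This gives (5.5). Finally, $p$, $|\mathcal N|$ and the dimensions of all least squares problems are polynomial in $T$. ∎

### 5.5 Proof of Theorem 3.2

We prove the second assertion first. In the periodic submodel, take $N=N_0\lceil\sqrt\lambda\rceil$, $g=g_{1/N}$ and $\xi=\delta\chi_{(3N,\dots,3N)}$, where $\delta$ is a small constant. Consider the frequencies
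$$
\kappa=(3N+\Omega,\pm3N,\dots,\pm3N).
$$
At each of them, $Sg$ has Fourier coefficient zero. By (5.12), the coefficient of $A\xi$ has modulus $\gtrsim a_0\Omega\tau\delta$. By (5.11), the remainder $m-Sg-A\xi$ is bounded by $Ca_0\Omega\tau\delta^2$. Hence the coefficient of $m$ at each such $\kappa$ has modulus $\gtrsim\lambda^{-\bar s/2}$.

Fix a function $\gamma(\Theta'x)$ with at most $K-1$ indices. There is a unit vector $e\in\mathbb R^K$ with $\Theta'(e',0)'=0$, so the function is invariant under shifts of $v$ along $e$. Choose the signs in $\kappa$ so that $|\kappa'e|\ge3N$, and put $\zeta=\pi e/(\kappa'e)$. Then $\|\zeta\|\le1$ and $e^{i\kappa'\zeta}=-1$. Bessel's inequality gives
$$
\|m(\cdot+\zeta)-m\|_2^2\gtrsim\lambda^{-\bar s}.
$$
The forecast takes the same value at $v$ and $v+\zeta$, whatever the other coordinates of $x$. The density of $v$ is bounded below on $[-\pi-1,\pi+1]^K$. By the triangle inequality, the regret is $\gtrsim\lambda^{-\bar s}$. The constant does not depend on $\gamma$ or $\Theta$, so they may be chosen from the data.

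The upper bound in the first assertion is Lemma 5.7, and is trivial for $s=0$. For the lower bound, we have just obtained $\lambda^{-\bar s}$, and Theorem 3.1 supplies $\rho_1+\rho_2$. By (5.1), $r_T\le\rho_1+\lambda^{-\bar s}$. If $p\le T$, then $\nu\le2/\lambda$. If $p>T$, then $\rho_2=\min(1,\nu^{\bar s})$. The claim follows. ∎

### 5.6 Proof of Theorem 3.3

Here $\nu\asymp1/\lambda$. The upper bound is Lemma 5.7, and is trivial for $s=0$. By (5.1) and (5.9), it suffices to prove the lower bound $\lambda^{-\bar s}$.

Take $B=\sqrt\lambda(I_K,0)'$, $f\sim N(0,I_K)$ and $g=g_\sigma$ with $\sigma=\lambda^{-1/2}$. Let the error coordinates $u^{(2)},\dots,u^{(p)}$ be independent standard normal variables. Put $d=2\lceil\log_2T\rceil$, and let $j$ be the sign pattern of $u^{(K+1)},\dots,u^{(K+d)}$. Define
$$
u^{(1)}=\omega_j\operatorname{sign}(u^{(p)}),\qquad\omega\in\{-1,1\}^{2^d}.
$$
The eigenvalues of $\Sigma_u$ lie within $\sqrt{2/\pi}$ of $1$, and the Cauchy–Schwarz inequality gives $Ee^{v'u}\le e^{\|v\|^2}$. Thus every such model belongs to $\mathcal P^+$. For known $\omega$, the vector $x$ determines $u^{(1)}$, so $m(x)=g(\Phi'f)$.

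Give $\omega$ the uniform prior. With probability at least $1-1/T$, the test pattern $j$ does not occur in the training sample. On that event, given the training data and the other coordinates of $x$, the error $u^{(1)}$ is a fair sign independent of the first factor. The factor values $t$ and $t+2\sigma$ then produce the same $x$ under the two signs. The average regret is therefore at least
$$
c\int\{g(t+2\sigma)-g(t)\}^2\min\{\varphi(t),\varphi(t+2\sigma)\}\,dt\gtrsim\lambda^{-\bar s},
$$
by (5.6). ∎
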